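\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\sm}{\mathcal{S}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\err}{\operatorname{err}}

\title{Tight Degree Violations for Laminar Crossing Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The laminar minimum crossing spanning tree (MCST) problem asks for a cheapest spanning tree with at most $b_S$ edges leaving each set $S$ of a laminar family. Two algorithms are known that lose nothing in cost: one exceeds the bounds by an additive $O(\log n)$, and the other by a constant factor. We determine, up to constant factors, the best violation attainable relative to the natural LP, and the best additive violation attainable in polynomial time.
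\begin{itemize}
\item Our main result is a deterministic algorithm that finds a tree of at most the LP cost and exceeds each bound $b_S$ by $O(\min\{b_S,\log 2D\})$, where $D<n$ is the depth of the family. The integrality gap matches this for all values of the bounds and the depth.
\item An additive violation of $o(\log n)$ is NP-hard, even for a chain and without costs. This closes the gap left by the $\Omega(\log n/\log\log n)$ bound of Olver and Zenklusen. For fixed $b$ and $D$ we prove hardness $\Omega(\min\{b^{1/3},\log D\})$.
\item For an arbitrary matroid, with upper and lower bounds, we obtain optimal cost and violation $O(\log 2\Delta)$, where $\Delta\le 2D$ is the maximum number of cuts containing an edge.
\end{itemize}
\end{abstract}

\section{Introduction}

Degree bounds on single vertices cost almost nothing in the minimum spanning tree problem. Singh and Lau~\cite{SL} showed how to find a tree of at most the optimal cost that exceeds each bound by at most one. The situation is less clear when bounds are placed on cuts, because one edge may then take part in many constraints.

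Bansal, Khandekar, K\"onemann, Nagarajan and Peis~\cite{BKKNP} introduced the case in which the cuts come from a laminar family, called \emph{laminar MCST}. They obtained optimal cost with an additive violation of $O(\log n)$. That guarantee is strong for large bounds and weak for small ones. A second line of work~\cite{OZ,LS,KO} aims at multiplicative guarantees, and recently led Blauth and Zenklusen~\cite{BZ} to a tree of optimal cost with at most $26b_S$ edges in each cut. That guarantee is strong for small bounds and weak for large ones. The best known hardness for additive violation is $\Omega(\log n/\log\log n)$~\cite{OZ}.

In this paper we find a single tree that has both guarantees, and we replace $n$ by the depth of the family. We also show that the result cannot be improved relative to the LP, and that its logarithmic term cannot be improved in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

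\medskip\noindent{\bf Notation.}
An instance consists of a connected graph $G=(V,E)$ with $n$ vertices, rational costs $c$ of any sign, a nonempty laminar family $\lam$ of nonempty proper subsets of $V$, and rational bounds $b_S$ for $S\in\lam$. We write $\delta(S)$ for the edges with exactly one end in $S$, and $E(S)$ for those with both ends in $S$. The \emph{depth} $D$ is the number of sets in a longest chain of $\lam$. The \emph{frequency} $\Delta$ is the maximum number of cuts $\delta(S)$, $S\in\lam$, that contain one edge. Thus $D<n$ and $\Delta\le 2D$. Sets are identified with their incidence vectors, $a(x)$ denotes $\sum_e a_ex_e$, and logarithms are binary. We write $P(M)$ for the base polytope of a matroid $M$, and $P_G$ for the spanning tree polytope. The natural relaxation is
\begin{equation}\label{lp}
\min\{c(x) : x\in P_G,\ \ x(\delta(S))\le b_S\ \ \forall S\in\lam\}.
\end{equation}

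\subsection{Our Results, Techniques and Paper Outline}

\paragraph{Laminar MCST.} The main theorem is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, whenever \eqref{lp} is feasible, finds a spanning tree $T$ of cost at most the optimum of \eqref{lp} such that
\[
|T\cap\delta(S)|\le b_S+O\big(\min\{b_S,\log 2D\}\big)\qquad\text{for all }S\in\lam .
\]
\end{theorem}

Up to constants, this implies the guarantees of both \cite{BKKNP} and \cite{BZ}. It is stronger than choosing the better of the two algorithms, in two respects. First, the minimum is taken separately for each cut. The same tree exceeds constant bounds by $O(1)$ and bounds of size $\sqrt n$ by $O(\log n)$. Second, the additive term depends only on the depth. For a balanced hierarchy it is $O(\log\log n)$, where $O(\log n)$ was known. Our constants are large, and we do not improve the factor $26$ of \cite{BZ}.

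The proof builds two trees. A \emph{safe} tree has a bounded multiplicative error on the small cuts, and we obtain it as in \cite{KO,BZ}. An \emph{accurate} tree has additive error $O(\log 2D)$ on every cut. We delete edges from the accurate tree until the small cuts are in order, and reconnect it with edges of the safe tree. There are two difficulties. The repairs for many small cuts must not pile up in one large cut, and the deletions must not destroy the cost guarantee. We handle the first by giving each edge a \emph{level} and changing only $O(\log 2D)$ edges per level. We handle the second with a quadratic potential, which ensures that a valuable part of the accurate tree never has to be deleted.

\paragraph{Hardness Results.} Section~\ref{sec:hard} proves two lower bounds. The first concerns all polynomial time algorithms.

\begin{theorem}\label{thm:hard}
There is a constant $\gamma>0$ for which the following holds, even without costs. It is NP-hard to distinguish instances that have a spanning tree obeying all bounds from instances in which every spanning tree exceeds some bound by more than $\tau$, in each of these cases:
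\begin{enumerate}
\item[(a)] $\lam$ is a chain and $\tau=\gamma\log n$;
\item[(b)] $b$ and $D$ are any sufficiently large fixed integers, all bounds are at most $b$, the depth is at most $D$, and $\tau=\gamma\min\{b^{1/3},\log D\}$.
\end{enumerate}
\end{theorem}

So the additive approximability of laminar MCST is $\Theta(\log n)$ in terms of $n$, and $\Theta(\log D)$ in terms of $D$. The second lower bound shows that Theorem~\ref{thm:main} is optimal relative to \eqref{lp} over the whole range of parameters.

\begin{theorem}\label{thm:gap}
For all integers $b\ge2$ and $D\ge4$ there is a chain instance of depth at most $D$, with all bounds equal to $b$, such that \eqref{lp} is feasible and every spanning tree exceeds some bound by at least $\min\{b-1,\lfloor\frac12\log D\rfloor\}-1$.
\end{theorem}

One range is not settled. When $b$ is much smaller than $\log^3D$, an algorithm that is compared with the integral optimum might beat Theorem~\ref{thm:main}. Theorem~\ref{thm:hard} only shows that its violation must be $\Omega(b^{1/3})$.

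\paragraph{Degree Bounds in Matroids.} The additive guarantee holds in every matroid, is two-sided, and depends only on the frequency. The proof is in Section~\ref{sec:matroid}.

\begin{theorem}\label{thm:matroid}
Given a matroid $M$ on $E$ and a point $x\in P(M)$, one can find in polynomial time a base $B$ with $c(B)\le c(x)$ and
\[
\big|\,|B\cap\delta(S)|-x(\delta(S))\,\big|\le 48\log 4\Delta\qquad\text{for all }S\in\lam .
\]
\end{theorem}

The previous bound in terms of $\Delta$ alone was $2\Delta-1$, or $\Delta-1$ with upper bounds only~\cite{KLS,BKN}; these hold for arbitrary edge sets. Like \cite{BKKNP}, we repeatedly discard constraints that are close to other constraints. The new point is to decide which one survives by the union-by-size rule, so that a constraint changes its representative only $O(\log 2\Delta)$ times. By Theorem~\ref{thm:hard}(b) the logarithm is necessary. We do not know whether $D$ can be replaced by $\Delta$ in Theorem~\ref{thm:main}.

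\subsection{Related Work}

For chains without costs, Olver and Zenklusen~\cite{OZ} obtained violation by a factor of $9$. Linhares and Swamy~\cite{LS} added an approximate cost guarantee through Lagrangian duality. Klein and Olver~\cite{KO} obtained constant factors in cost and violation for all laminar families, by \emph{aligning} the fractional solution with the family. Blauth and Zenklusen~\cite{BZ} removed the loss in cost. They showed that it suffices to round within a face of the polytope while retaining a constant fraction of a nonnegative weight, and they gave a face-preserving form of alignment. Their paper is the closest to ours. Section~\ref{sec:lagrange} adapts their reduction, and Sections~\ref{sec:levels} and~\ref{sec:safe} are a variant of their alignment and rounding lemmas.

N\"agele and Zenklusen~\cite{NZ} achieve violation by a factor $1+\epsilon$, relative to the integral optimum and in quasi-polynomial time, for laminar families of constant width. For arbitrary constraints in a matroid, see \cite{CVZ10,BN}. B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT} give an $O(\log n)$ bound for weighted prefix constraints. A recent preprint~\cite{OAI} constructs trees with bounded multiplicative error on all cuts, with a constant factor loss in cost.

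We use several further known ideas. Rounding one bit at a time goes back to \cite{LSV}. Our quadratic potential is a deterministic counterpart of Bansal's sub-isotropic rounding~\cite{Ban}, and a similar eigenvector argument appears in \cite{Lar}. Checking one cut per scale along a path is familiar from contention resolution for flows on trees~\cite{CVZ14}. Our lower bounds use nested interval gadgets, as does \cite{OZ}, and they build on the standard binary tree example from discrepancy theory.

\section{Spanning Trees with Laminar Degree Bounds}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Put $L=\lceil\log 4D\rceil$. Every $x\in P_G$ and $S\in\lam$ satisfy
\begin{equation}\label{eq:inside}
x(\delta(S))\ge1\qquad\text{and}\qquad x(E(S))\ge |S|-x(\delta(S)).
\end{equation}
The second inequality follows from $x(E)=n-1$ and $x(E(V\setminus S))\le n-|S|-1$. We use three standard facts about a matroid $M$ on $E$ with rank function $r$ (see \cite{Sch,Fra}).
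\begin{itemize}
\item[(F1)] For $x\in P(M)$, the fractional coordinates can be partitioned into blocks, each of integer $x$-sum, with the following property. The directions of the minimal face containing $x$ are exactly the vectors supported on the fractional coordinates that sum to zero on every block.
\item[(F2)] For an integer $k\ge1$ and an integer vector $u$, the set $(kP(M)-u)\cap[0,1]^E$ is either empty or the base polytope of a matroid.
\item[(F3)] A vector $v\ge0$ dominates a point of $P(M)$ if and only if $v(E\setminus Z)\ge r(E)-r(Z)$ for all $Z\subseteq E$.
\end{itemize}
The blocks in (F1) and the rank function in (F2) are computable by submodular function minimization.

\subsection{Reduction to a rounding problem}\label{sec:lagrange}

\begin{lemma}\label{lem:round}
There is a constant $\kappa\ge1$ with the following property. Let $M$ be a matroid on $E$ all of whose bases are spanning trees of $G$, let $y\in P(M)$, and let $w\ge0$ be edge weights. In polynomial time one can find a base $T$ with $w(T)\ge w(y)/2$ and
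\[
\big|\,|T\cap\delta(S)|-y(\delta(S))\,\big|\le\kappa\min\{y(\delta(S)),L\}\qquad\text{for all }S\in\lam.
\]
\end{lemma}

We first show that this lemma suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x^*$ be optimal for \eqref{lp}. Solve \eqref{lp} again with the bounds $b'_S=b_S+\kappa\min\{b_S,L\}$. Let $y$ be an optimal solution, and let $\lambda_S\ge0$ be optimal multipliers for the cut constraints. Then $y$ minimizes
\[
\bar c(x)=c(x)+\sum_S\lambda_S\,x(\delta(S))
\]
over $P_G$, and $y(\delta(S))=b'_S$ whenever $\lambda_S>0$. The spanning trees of minimum $\bar c$-cost are the bases of a matroid $M$, and $y\in P(M)$. Apply Lemma~\ref{lem:round} with the weights defined by $w(x)=\sum_{S:\,b_S<L}\lambda_S\,x(\delta(S))$. The resulting tree satisfies
\[
|T\cap\delta(S)|\le b'_S+\kappa\min\{b'_S,L\}=b_S+O(\min\{b_S,L\}).
\]

It remains to bound the cost. If $b_S\ge L$ and $\lambda_S>0$, then $|T\cap\delta(S)|\ge b'_S-\kappa L=b_S$. For the sets with $b_S<L$ we have
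\[
\sum_{S:\,b_S<L}\lambda_S|T\cap\delta(S)|=w(T)\ge\frac{w(y)}2=\frac{1+\kappa}2\sum_{S:\,b_S<L}\lambda_Sb_S\ge\sum_{S:\,b_S<L}\lambda_Sb_S .
\]
Therefore
\[
c(T)=\bar c(T)-\sum_S\lambda_S|T\cap\delta(S)|\le\bar c(x^*)-\sum_S\lambda_Sb_S\le c(x^*).\qedhere
\]
\end{proof}

The rest of the section proves Lemma~\ref{lem:round}. Let $r$ be the rank function of $M$ and put $t=\lceil\log|E|\rceil$. We may assume that $y$ is \emph{$2^{-t}$-integral}, meaning that $2^ty$ is an integer vector. Indeed, by (F2) we can round each coordinate up or down to a multiple of $2^{-t}$, staying in $P(M)$ and without decreasing $w(y)$. This changes each cut value by at most one, which by \eqref{eq:inside} affects only the constant $\kappa$.

\subsection{Levels}\label{sec:levels}

Call $S\in\lam$ \emph{small} if $y(\delta(S))\le L$. Let $\sm$ consist of $V$ and the small sets. The function $g(Z)=2y(Z)-r(Z)$ is supermodular. For $S\in\sm$, let $Z_S$ be the unique largest maximizer of $g$ among the subsets of $E(S)$. It is computable in polynomial time.

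\begin{claim}\label{cl:core}
Let $S,S'\in\sm$.
\begin{enumerate}
\item[(a)] $g(Z\cup Z_S)\ge g(Z)$ for every $Z\subseteq E$.
\item[(b)] If $S\subseteq S'$ then $Z_S\subseteq Z_{S'}$. Moreover $Z_V=E$.
\item[(c)] $y(E(S)\setminus Z_S)\le y(\delta(S))$.
\end{enumerate}
\end{claim}

\begin{proof}
Supermodularity gives $g(Z\cup Z_S)-g(Z)\ge g(Z_S)-g(Z\cap Z_S)\ge0$, which is (a). Taking $Z=Z_{S'}$ gives the first part of (b). The second part follows from $g(Z)\le y(Z)\le y(E)=g(E)$. For (c) let $S\neq V$. From $g(Z_S)\ge g(E(S))$ we get
\[
2y(E(S)\setminus Z_S)\le r(E(S))-r(Z_S)\le |S|-y(Z_S).
\]
Hence $y(E(S)\setminus Z_S)\le|S|-y(E(S))$, and \eqref{eq:inside} finishes the proof.
\end{proof}

The \emph{level} $\lev(e)$ of an edge $e$ is the smallest $R\in\sm$ with $e\in Z_R$. It contains both ends of $e$, and $e\in Z_S$ holds exactly when $\lev(e)\subseteq S$. Let $E_R$ be the set of edges of level $R$. For $S\in\sm$ define
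\[
a_S(e)=\begin{cases}|e\cap S|&\text{if }e\notin Z_S,\\ 0&\text{if }e\in Z_S,\end{cases}
\qquad\qquad \beta_S=a_S(y).
\]
Thus $a_S$ counts the ends in $S$ of those edges whose level strictly contains $S$. It equals $1$ on $\delta(S)$ and $2$ on $E(S)\setminus Z_S$. We have $a_V=0$, and Claim~\ref{cl:core}(c) gives, for every small $S$,
\begin{equation}\label{eq:beta}
1\le y(\delta(S))\le\beta_S\le3y(\delta(S))\le3L .
\end{equation}
List $\sm$ as $R_1,\dots,R_m$ so that every set precedes its supersets. Put $Y_0=\emptyset$ and $Y_i=Z_{R_1}\cup\dots\cup Z_{R_i}$. Then $Y_i\setminus Y_{i-1}=E_{R_i}$.

\subsection{The safe tree}\label{sec:safe}

The next lemma is essentially due to Blauth and Zenklusen~\cite{BZ}. We prove it in the form that we need.

\begin{lemma}\label{lem:safe}
In polynomial time one can find a base $T_0$ of $M$ such that $T_0\cap Y_i$ spans $Y_i$ for every $i$, and $a_S(T_0)\le192\beta_S$ for every small $S$.
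\end{lemma}

\begin{proof}
Let $M_0$ be the direct sum of the matroids $(M|Y_i)/Y_{i-1}$. Every base of $M_0$ is a base of $M$ with the required spanning property. For $Y_{i-1}\subseteq Z\subseteq Y_i$, Claim~\ref{cl:core}(a) gives $g(Y_i)\ge g(Z)$, that is, $2y(Y_i\setminus Z)\ge r(Y_i)-r(Z)$. By (F3), $2y$ dominates a point of $P(M_0)$. So the system
\[
x\in P(M_0),\qquad a_S(x)\le u_S\quad\text{for all small }S
\]
is feasible with $u_S=\lceil2\beta_S\rceil\le3\beta_S$. While the current ground set $E'$ is nonempty, compute a vertex $x$ of the current system and perform the first step that applies.
\begin{enumerate}
\item If $x_e=0$ for some $e$, delete $e$.
\item If $x_e\ge1/8$ for some $e$, add $e$ to $T_0$, contract it, and decrease each $u_S$ by $a_S(e)/8$.
\item Otherwise drop one bound, chosen as below.
\end{enumerate}
Step 2 preserves feasibility, because $x$ restricted to $E'-e$ dominates a point in the base polytope of the contraction. All $u_S$ remain multiples of $1/8$.

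In Step 3 we have $0<x_e<1/8$ on $E'$, so (F1) has fewer than $|E'|/8$ blocks. Since $x$ is a vertex, there is a family $\mathcal A$ of more than $7|E'|/8$ tight bounds whose vectors $a_S$ are linearly independent on $E'$. Give each edge of $E'$ three tokens, one at each end and one at its level. Assign each token to the smallest set of $\mathcal A$ that contains its position, if there is one. At least half of the sets of $\mathcal A$ have at most one child in $\mathcal A$. As $8\cdot\frac7{16}>3$, one such set $S$ receives fewer than $8$ tokens. We drop its bound.

The edges of $E'$ at any one level have integer $x$-sum, so there are either none or more than $8$ of them. Hence $S$ receives no level token. Let $S'$ be its child in $\mathcal A$; if there is no child, read $a_{S'}$ and $u_{S'}$ as zero. For $e\in E'$, the difference $a_S(e)-a_{S'}(e)$ is then the number of tokens that $e$ gives to $S$. This vector is nonnegative, has sum less than $8$, and is nonzero by linear independence. Both bounds are tight, so $u_S>u_{S'}$, and therefore $u_S\ge u_{S'}+1/8$.

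We claim that at any time, each remaining bound satisfies $a_S(F)\le64u_S$, where $F$ is the set of edges chosen from then on. This holds at the end, since $u_S\ge0$. Going backwards, it is clearly preserved by Steps 1 and 2. For the bound dropped in Step 3 we have $a_S(F)\le a_{S'}(F)+8\le64u_{S'}+8\le64u_S$. At the start, the claim gives $a_S(T_0)\le192\beta_S$.
\end{proof}

\subsection{The accurate tree}

A \emph{path system of width $p$} consists of a forest $\Gamma$, whose edges we call \emph{links}, together with a list of at most $p$ paths of $\Gamma$ for each $e\in E$. For a link $f$, let $a_f(e)$ be the number of paths of $e$ that contain $f$. Let $\Delta_f\ge1$ be the maximum length of a listed path in the component of $f$ (or $1$ if there is none of positive length). For a positive semidefinite matrix $Q$ we write $q(d)=d^{\mathsf T}Qd$. The following lemma is proved in Section~\ref{sec:matroid}, independently of the present section.

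\begin{lemma}\label{lem:halve}
Suppose we are given a path system of width $p$, a $2^{-j}$-integral point $x\in P(M)$ with $j\ge1$, a vector $v$, and a positive semidefinite matrix $Q$. In polynomial time one can find a $2^{-(j-1)}$-integral point $x'\in P(M)$ with $x'\le2x$ such that
\begin{enumerate}
\item[(i)] $|a_f(x'-x)|\le 2^{1-j}\cdot48p\log4\Delta_f$ for every link $f$;
\item[(ii)] $v(x')+q(x'-x)\le v(x)+4\cdot2^{-j}\sum_eQ_{ee}x_e$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:acc}
In polynomial time one can find a base $J$ of $M$ and a subset $I\subseteq J$ such that, for an absolute constant $C$:
\begin{enumerate}
\item[(a)] $\big|\,|J\cap\delta(U)|-y(\delta(U))\big|\le CL$ for all $U\in\lam$, and $a_S(J)\le CL$ for all $S\in\sm$;
\item[(b)] $a_S(J\cap E_R)\le C\beta_S$ for all $S,R\in\sm$;
\item[(c)] $w(I)\ge w(y)/2$, and $a_S(I)\le C\beta_S$ for all $S\in\sm$.
\end{enumerate}
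\end{lemma}

\begin{proof}
We use a path system of width $5$, made of three parts.
\begin{itemize}
\item The first part is the inclusion tree of $\lam\cup\{V\}$. Each edge gets the path between the smallest sets containing its two ends. The link from $U$ to its parent lies on this path exactly when the edge is in $\delta(U)$.
\item The second part is the inclusion tree of $\sm$. For each end $u$ of $e$, the edge $e$ gets the path from the smallest set of $\sm$ containing $u$ to $\lev(e)$. The link from $S$ to its parent lies on exactly $a_S(e)$ of these two paths.
\item For the third part, order $V$ so that every set of $\lam$ is an interval. For each level $R$, list the ends of the edges of $E_R$ in this order, giving an end of $e$ the mass $y_e$. Cut the list into consecutive \emph{groups} of mass at most $2$, all but the last of mass at least $1$. Each group is an isolated link, and each end in the group contributes this link as a path of its edge.
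\end{itemize}
Start with $x^t=y$. For $j=t,\dots,1$, obtain $x^{j-1}$ from $x^j$ by Lemma~\ref{lem:halve}, with $v$ and $Q$ chosen below. The point $x^0$ is a base $J$. Summing (i) over $j$ gives $|a_f(J-y)|\le480\log4\Delta_f$ for every link $f$.

Paths in the first two parts have length at most $2D$. Together with \eqref{eq:beta}, this proves (a). In the third part $\Delta_f=1$, so $J$ has $O(1)$ ends in each group. For (b) we may assume $S\subsetneq R$, since otherwise $a_S$ vanishes on $E_R$. The ends in $S$ of the edges of $E_R$ are consecutive in their list and have mass at most $\beta_S$. They therefore meet at most $\beta_S+2\le3\beta_S$ groups, and (b) follows.

\medskip\noindent{\bf Choice of $v$ and $Q$.}
For each end $u$ of an edge $e$ and each integer $i\ge0$, take the largest $S\in\sm$ with
\[
u\in S\subsetneq\lev(e)\qquad\text{and}\qquad2^i\le\beta_S<2^{i+1},
\]
if one exists. Call these sets the \emph{checkpoints} of $e$, and denote their family by $\mathcal C(e)$. Then $\sum_{S\in\mathcal C(e)}1/\beta_S\le4$.

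Put $K=2000$ and $\theta_j=K(5/6)^j$. We define sets $H_t\supseteq\dots\supseteq H_0$ of \emph{protected} edges. Let $H_t=E$. Let $H_{j-1}$ consist of those $e\in H_j$ for which $|a_S(x^{j-1}-x^j)|\le\theta_j\beta_S$ at every $S\in\mathcal C(e)$. Since $\sum_{j\ge1}\theta_j=5K$,
\begin{equation}\label{eq:check}
a_S(x^j)\le6K\beta_S\qquad\text{whenever }e\in H_j\text{ and }S\in\mathcal C(e).
\end{equation}
When computing $x^{j-1}$ we take $v=-w$ on $H_j$, $v=0$ elsewhere, and
\[
q(d)=\sum_{e\in H_j}2w_ex^j_e\sum_{S\in\mathcal C(e)}\Big(\frac{a_S(d)}{\theta_j\beta_S}\Big)^2 .
\]

Let $\omega_j=\sum_{e\in H_j}w_ex^j_e$. If $e\in H_j\setminus H_{j-1}$, then the term of $e$ in $q(x^{j-1}-x^j)$ is at least $2w_ex_e^j\ge w_ex_e^{j-1}$. Hence, by (ii),
\[
\omega_{j-1}\ge-v(x^{j-1})-q(x^{j-1}-x^j)\ge\omega_j-4\cdot2^{-j}\sum_{e'}Q_{e'e'}x^j_{e'} .
\]
Using $a_S(e')^2\le2a_S(e')$ and \eqref{eq:check},
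\[
\sum_{e'}Q_{e'e'}x^j_{e'}\le\sum_{e\in H_j}2w_ex_e^j\sum_{S\in\mathcal C(e)}\frac{12K}{\theta_j^2\beta_S}\le\frac{96K}{\theta_j^2}\,\omega_j .
\]
So $\omega_{j-1}\ge\big(1-\frac{384}{K}\,0.72^j\big)\omega_j$. The sum of $\frac{384}K\,0.72^j$ over $j\ge1$ is less than $\frac12$. Therefore $I=J\cap H_0$ has weight $\omega_0\ge\omega_t/2=w(y)/2$.

Finally, fix $S\in\sm$ with $a_S(I)>0$. The levels of the edges $e\in I$ with $a_S(e)>0$ all contain $S$, so they form a chain. Choose such an edge $e$ of smallest level. It has a checkpoint $S^*$ with $S\subseteq S^*\subsetneq\lev(e)$ and $\beta_{S^*}<2\beta_S$. By the choice of $e$, we have $a_S\le a_{S^*}$ on $I$. Now \eqref{eq:check} gives $a_S(I)\le a_{S^*}(J)\le12K\beta_S$, which completes (c).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

We first delete some edges of $J$, and then reconnect the tree with edges of $T_0$.

For $S,R\in\sm$ with $S\subsetneq R$, say that $S$ is \emph{full for $R$} if the edges of $J$ whose level strictly contains $R$ have at least $\beta_S$ ends in $S$. An edge of $J\cap E_R$ is \emph{blocked} if it has an end in a set that is full for $R$. Let $J'$ consist of $I$ and the unblocked edges of $J$.

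\begin{claim}\label{cl:thin}
Each level has $O(L)$ blocked edges, and $a_S(J')=O(\beta_S)$ for every $S\in\sm$.
\end{claim}

\begin{proof}
The maximal sets $S_1,\dots,S_h$ that are full for $R$ are disjoint subsets of $R$. So $\sum_i\beta_{S_i}\le a_R(J)\le CL$. By Lemma~\ref{lem:acc}(b), the number of blocked edges of level $R$ is at most $\sum_ia_{S_i}(J\cap E_R)\le C^2L$.

For the second part, let $R$ be the smallest level of an unblocked edge $e$ with $a_S(e)>0$, if there is one. Then $S$ is not full for $R$. The unblocked edges of higher levels thus contribute less than $\beta_S$ to $a_S$, and those of level $R$ contribute at most $C\beta_S$. The set $I$ contributes at most $C\beta_S$.
\end{proof}

Extend $J'$ greedily to a base $T$ of $M$, scanning the edges of $T_0$ in the order of their levels $R_1,\dots,R_m$.

\begin{claim}\label{cl:repair}
The extension adds $O(L)$ edges of each level.
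\end{claim}

\begin{proof}
Let $R=R_i$. Since $T_0\cap Y_i$ spans $Y_i$, and likewise for $i-1$, the number of added edges of level $R$ is
\[
r(J'\cup Y_i)-r(J'\cup Y_{i-1})\le r(Z_R)-r\big(Z_R\cap(J'\cup Y_{i-1})\big).
\]
The inequality is submodularity, applied with $Y_i=Y_{i-1}\cup Z_R$. The last set contains all of $J\cap Z_R$ except possibly the blocked edges of level $R$. By Claim~\ref{cl:thin}, the right side is at most $r(Z_R)-|J\cap Z_R|+O(L)$. If $R=V$ then $|J\cap Z_R|=r(Z_R)$. Otherwise \eqref{eq:inside} gives
\[
|J\cap Z_R|\ge|R|-|J\cap\delta(R)|-|J\cap(E(R)\setminus Z_R)|\ge|R|-a_R(J)\ge r(Z_R)-CL.\qedhere
\]
\end{proof}

We now check the three guarantees. Since $I\subseteq T$, we have $w(T)\ge w(y)/2$.

Since $T\subseteq J'\cup T_0$, we have $a_S(T)=O(\beta_S)$ for all $S\in\sm$. For a small set $S$, this and \eqref{eq:beta} give $|T\cap\delta(S)|\le a_S(T)=O(y(\delta(S)))$, as required.

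Finally let $U\in\lam$ not be small, and let $R$ be the smallest set of $\sm$ that contains $U$. The level of an edge $e\in\delta(U)$ meets $U$ and is not contained in $U$. By laminarity it contains $U$, and hence it contains $R$. So either $e\in E_R$ or $a_R(e)\ge1$. By Claims~\ref{cl:thin} and~\ref{cl:repair},
\[
|(T\triangle J)\cap\delta(U)|\le|(T\triangle J)\cap E_R|+a_R(T)+a_R(J)=O(L).
\]
With Lemma~\ref{lem:acc}(a) this gives $\big|\,|T\cap\delta(U)|-y(\delta(U))\big|=O(L)$. Lemma~\ref{lem:round} follows. \qed

\section{Hardness Results}\label{sec:hard}

We prove Theorem~\ref{thm:hard} in two steps, by way of a routing problem. A \emph{routing instance} consists of a tree $\Gamma$ with integer capacities on its links, and a set of \emph{jobs}. Each job has two paths of $\Gamma$, its \emph{options}. A \emph{selection} chooses one option for each job. The \emph{load} of a link is the number of chosen options that contain it. The \emph{overload} of a selection is the maximum, over all links, of load minus capacity.

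\subsection{From routing to spanning trees}

For each job, designate one end of each option. The path between the two designated ends is the \emph{connector} of the job.

\begin{lemma}\label{lem:transfer}
Suppose every link lies in at most $h$ connectors, and every node is within distance $d$ of a root $o$. In polynomial time one can construct a laminar MCST instance without costs such that:
\begin{enumerate}
\item[(i)] its depth is at most $(h+1)d$, its bounds exceed the largest capacity by at most $h+1$, and $\lam$ is a chain if $\Gamma$ is a path with end $o$;
\item[(ii)] a selection obeying all capacities yields a spanning tree obeying all bounds;
\item[(iii)] a spanning tree exceeding no bound by more than $\tau$ yields a selection of overload at most $\tau+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide every link into $h+1$ \emph{sublinks}. Each vertex of $G$ will be placed at a node of the subdivided tree. Each sublink defines a set of $\lam$, namely the vertices placed on its side away from $o$. The graph $G$ has three kinds of edges:
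\begin{itemize}
\item a \emph{trunk}, which is a copy of the subdivided tree;
\item for each job a \emph{strand}, which is a private copy of its subdivided connector;
\item for each option an \emph{option edge}, which joins the end of the strand at the designated end of the option to the trunk vertex at the other end of the option.
\end{itemize}
If a link $f$ lies in $h_f$ connectors, each of its sublinks gets the bound $\mathrm{cap}(f)+h_f+1$. This gives (i). For (ii), take the trunk, all strands, and the edges of the chosen options.

For (iii), observe that a strand is attached to the rest of $G$ only by the two option edges at its ends. So a spanning tree contains at least one option edge of each job, and omits at most one edge of each strand. Choose for each job an option whose edge is in the tree. Among the $h+1$ sublinks of $f$, there is one at which none of the $h_f$ strands has an omitted edge. At that sublink the tree has at least $h_f$ edges besides the option edges. So the load of $f$ is at most $\mathrm{cap}(f)+1+\tau$.
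\end{proof}

\subsection{The reduction}

We reduce from satisfiability of formulas in which each clause has three distinct variables and each variable occurs at most four times. This problem is NP-complete~\cite{Tov}. Fix an even integer $k\ge2$ and put $W=k^2/2$. Each variable will be represented by $W$ jobs, and a binary tree gadget will force most of them to agree.

\paragraph{Links.} Each clause has a \emph{clause link} of capacity $2W$. Each variable has its own path, called its \emph{leg}. To describe a leg, we define a path $\Pi(v)$ for every binary string $v$ of length at most $k$.
\begin{itemize}
\item If $|v|=k$, then $\Pi(v)$ consists of $k$ \emph{leaf links} of capacity $k$.
\item If $|v|<k$, then $\Pi(v)$ consists of four \emph{relay links} $\rho^0_{v0},\rho^0_{v1},\rho^1_{v0},\rho^1_{v1}$ of capacity $W+|v|$, followed by $\Pi(v0)$ and $\Pi(v1)$.
\end{itemize}
The leg consists of two segments $\Lambda^0,\Lambda^1$ followed by $\Pi(\varepsilon)$, where $\varepsilon$ is the empty string. The segment $\Lambda^\sigma$ has a relay link $\rho_\varepsilon^\sigma$, and one \emph{occurrence link} for each occurrence of the literal that is false when the variable equals $\sigma$. All links of $\Lambda^\sigma$ have capacity $W$. We explain later how the legs and the clause links are joined into a tree.

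\paragraph{Jobs.} Each variable has the following jobs.
\begin{itemize}
\item There are $W$ \emph{master jobs} with options $\Lambda^0$ and $\Lambda^1$.
\item For each occurrence there are $W$ jobs whose options are its occurrence link and its clause link.
\item For each $v$ with $|v|<k$ there is a \emph{pointer job} with options $\Pi(v0)$ and $\Pi(v1)$.
\item For each $v$ with $|v|<k$ and each $\sigma\in\{0,1\}$ there are $W$ \emph{signal jobs} of sign $\sigma$. Each of them either \emph{idles} on $\rho^\sigma_v$ or \emph{fires} on the two links $\rho^\sigma_{v0},\rho^\sigma_{v1}$.
\item For each $v$ with $|v|=k$, fix a bit $\sigma$ that occurs at least $k/2$ times in $v$, and call it the \emph{type} of $v$. There are $W$ signal jobs of sign $\sigma$. Each of them either idles on $\rho^\sigma_v$ or fires on one leaf link of $\Pi(v)$, with $k/2$ jobs assigned to each leaf link.
\end{itemize}

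\begin{claim}\label{cl:gap}
\emph{[Yes instance]} If the formula is satisfiable, some selection obeys all capacities.\\
\emph{[No instance]} If it is unsatisfiable, every selection has overload more than $k/24$.
\end{claim}

\begin{proof}
Take a satisfying assignment, and consider a variable with value $\sigma$. Put its master jobs on $\Lambda^\sigma$. Let its signal jobs of sign $\sigma$ fire, and let the others idle. Let the pointer job of each $v$ choose $\Pi(v\bar\sigma)$, where $\bar\sigma=1-\sigma$. Send the jobs of an occurrence to the clause link exactly when its literal is false.

Each clause link then has load at most $2W$, and each link of $\Lambda^0$ and $\Lambda^1$ has load $W$. Each of the four relay links at the start of $\Pi(v)$ carries at most $W$ signal jobs and at most $|v|$ pointer jobs. If $|v|=k$, the number of pointer jobs on a leaf link of $\Pi(v)$ equals the number of bits $\bar\sigma$ in $v$. When $v$ has type $\sigma$, this is at most $k/2$, and there are $k/2$ signal jobs in addition. Otherwise it is at most $k$, and there are no signal jobs. So all capacities are obeyed.

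Conversely, consider a selection of overload at most $\tau=k/24$, and fix a variable. Follow the choices of its pointer jobs from $\varepsilon$ to a string $v^*$ of length $k$, and let $\sigma$ be the type of $v^*$. Let $s$ be the number of master jobs on $\Lambda^\sigma$. For a prefix $v$ of $v^*$, let $\phi(v)$ be the number of firing signal jobs of $v$ with sign $\sigma$.

The link $\rho^\sigma_\varepsilon$ has load $s+W-\phi(\varepsilon)$, so $\phi(\varepsilon)\ge s-\tau$. If $vi$ is a prefix of $v^*$, then $\rho^\sigma_{vi}$ has load $|v|+\phi(v)+W-\phi(vi)$, so $\phi(vi)\ge\phi(v)-\tau$. Hence $\phi(v^*)\ge s-(k+1)\tau$. Each of the $k$ leaf links of $\Pi(v^*)$ is already filled by $k$ pointer jobs, so $\phi(v^*)\le k\tau$. It follows that
\[
s\le(2k+1)\tau\le W/4 .
\]
Thus $\Lambda^{\bar\sigma}$ carries at least $3W/4$ master jobs, and we give the variable the value $\bar\sigma$.

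Under this assignment, every occurrence of a false literal sends at least $3W/4-\tau$ jobs to its clause link. An unsatisfied clause would have load at least $9W/4-3\tau>2W+\tau$. So the formula is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:transfer} and Claim~\ref{cl:gap}, it is NP-hard to distinguish feasible instances from those in which every tree exceeds some bound by more than $k/24-1$, as long as the construction has polynomial size. It remains to choose $\Gamma$ and $k$.

For (a), concatenate all legs and clause links into one path, rooted at an end. Take $k=2\lceil\log N\rceil$, where $N$ is the size of the formula, and let $h$ be the number of jobs. The construction has size $N^{O(1)}$, so $k/24-1=\Omega(\log n)$.

For (b), identify the first node of every leg and one end of every clause link with the root $o$. Designate $o$ as the end of each clause link. Every connector now lies in the leg of its own variable. For $v\ne\varepsilon$, the connectors of the at most $2W+1$ jobs of $v$ lie in $\Pi(v')$, where $v'$ is $v$ without its last bit. A link lies in at most $k+1$ of the paths $\Pi(v')$, and a leg has only $O(W)$ other jobs. So $h=O(kW)=O(k^3)$. A leg has $O(k2^k)$ links. The resulting instance therefore has bounds $O(k^3)$ and depth $O(k^42^k)$, and we can choose $k=\Theta(\min\{b^{1/3},\log D\})$.
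\end{proof}

\subsection{Integrality gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $h=\min\{b-1,\lfloor\frac12\log D\rfloor\}$. We place vertices at the positions $0,\dots,4^h$. For $1\le i\le4^h$, the set $S_i$ consists of the vertices at positions less than $i$. The graph has a trunk path with one vertex at each position. For every dyadic interval of length at least $2$ in $[0,4^h]$, add a vertex at its midpoint, adjacent to the trunk vertices at its two ends. For every $i\ge1$, add $b-1-h$ pendant vertices at position $i-1$, adjacent to the trunk vertex at position $i$.

Give value $1$ to the trunk and pendant edges, and value $1/2$ to the others. This is the average of two spanning trees. Every cut $\delta(S_i)$ has value $1+(b-1-h)+2h\cdot\frac12=b$, so \eqref{lp} is feasible.

A spanning tree contains all pendant edges and at least one edge at each midpoint vertex. Start from $[0,4^h]$, and repeatedly pass to a half of the current interval that is covered by a tree edge at its midpoint. After $2h$ steps we reach a unit interval whose cut contains at least $2h+(b-1-h)=b+h-1$ tree edges.
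\end{proof}

\section{Crossing Matroid Bases with Laminar Degree Bounds}\label{sec:matroid}

Theorem~\ref{thm:matroid} and Lemma~\ref{lem:halve} both follow from the next statement. Recall the definition of a path system from Section~\ref{sec:main}, and that $q(d)=d^{\mathsf T}Qd$.

\begin{lemma}\label{lem:paths}
Suppose we are given a matroid $M$ on $E$, a path system of width $p$, a point $x\in P(M)$, a vector $v$, and a positive semidefinite matrix $Q$. In polynomial time one can find a base $B$ that agrees with $x$ on its integral coordinates and satisfies
\begin{enumerate}
\item[(i)] $|a_f(B-x)|\le48p\log4\Delta_f$ for every link $f$;
\item[(ii)] $v(B)+q(B-x)\le v(x)+4\sum_eQ_{ee}x_e(1-x_e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algorithm maintains a point $z\in P(M)$, initially $x$. An element is \emph{live} if $0<z_e<1$, and its paths are then also called live. Let $N$ be the number of live elements. Initially every link is \emph{active}. Each active link $f$ represents a class $\mathcal K(f)$ of links, initially $\{f\}$. Let $\Gamma'$ be the forest obtained by contracting the inactive links. A node of $\Gamma'$ is \emph{light} if it contains at most $16p$ ends of live paths. While $N>0$, perform the first step that applies.
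\begin{enumerate}
\item {\bf Retire:} If an active link $f$ has $|\mathcal K(f)|\ge2\Delta_f$, or is incident to a light leaf of $\Gamma'$, make $f$ inactive.
\item {\bf Merge:} If a light node of $\Gamma'$ has exactly two links $f,f'$, where $|\mathcal K(f)|\le|\mathcal K(f')|$, make $f$ inactive and add $\mathcal K(f)$ to $\mathcal K(f')$.
\item {\bf Move:} Let $\mathcal U$ be the space of directions $d$ of the minimal face containing $z$ that satisfy $a_f(d)=0$ for all active $f$. Choose a nonzero $d\in\mathcal U$ with $q(d)\le4\sum_eQ_{ee}d_e^2$. Of the two endpoints of the segment $P(M)\cap(z+\mathbb Rd)$, move to one that minimizes
\[
\Phi(z)=v(z)+q(z-x)+4\sum_eQ_{ee}z_e(1-z_e).
\]
\end{enumerate}
When $N=0$, the point $z$ is a base $B$, and we retire all remaining active links.

\medskip\noindent{\bf One of the steps applies.}
Suppose the first two steps do not apply. There are at most $2pN$ ends of live paths, and no node of degree one or two in $\Gamma'$ is light. So there are at most $N/8$ such nodes. A forest has at most twice as many edges as it has nodes of degree one or two. Hence at most $N/4$ links are active. Each block in (F1) has at least two elements, so the minimal face has dimension at least $N/2$. Therefore $\dim\mathcal U\ge N/4$.

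If some nonzero $d\in\mathcal U$ is supported on coordinates with $Q_{ee}=0$, then $q(d)=0$ and we can use $d$. Otherwise the map $d\mapsto(\sqrt{Q_{ee}}\,d_e)_e$, taken over the live $e$ with $Q_{ee}>0$, is injective on $\mathcal U$. In these coordinates $q$ is positive semidefinite with unit diagonal, so its trace is at most $N$. Its restriction to a subspace of dimension at least $N/4$ then has an eigenvalue at most $4$. This proves that $d$ exists.

Symmetric Gaussian elimination on the form $q(d)-4\sum_eQ_{ee}d_e^2$, restricted to $\mathcal U$, finds an integral such $d$. Its encoding length is polynomial and does not depend on that of $z$. So each move increases the encoding length of $z$ only by an additive polynomial. Each move also lowers the dimension of the minimal face, and each other step deactivates a link. The algorithm thus runs in polynomial time. By the choice of $d$, the function $\Phi$ is concave on the segment, so it never increases. This proves (ii).

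\medskip\noindent{\bf Performance guarantee for the links.}
Put $\err(f)=a_f(B-x)$. While $f$ is active we have $a_f(z)=a_f(x)$, and from any time on only the elements that are then live can change.

Suppose $f$ is merged into $f'$. A live path that contains exactly one of these two links ends at their common light node. So from this time on there are at most $16p$ such paths, and $|\err(f)-\err(f')|\le16p$.

Fix a component of $\Gamma$, let $\Delta_0$ be its value of $\Delta_f$, and put $\ell=\log4\Delta_0$. Only classes of size less than $2\Delta_0$ are merged, so every class has size less than $4\Delta_0$. Whenever the representative of a link changes, the size of its class at least doubles. This happens at most $\ell$ times. Consequently, when a link $f^*$ is retired, every $f\in\mathcal K(f^*)$ has two properties:
\begin{itemize}
\item $|\err(f)-\err(f^*)|\le16p\ell$;
\item at most $16p\ell$ live paths contain $f^*$ but not $f$.
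\end{itemize}

The quantity $|\err(f^*)|$ is at most the number of live paths through $f^*$ at its retirement. If $f^*$ is retired at a light leaf, or at the end, this number is at most $16p$. Otherwise $|\mathcal K(f^*)|\ge2\Delta_0$, so every path misses at least half of the links of $\mathcal K(f^*)$. Count the pairs consisting of a live path through $f^*$ and a link of $\mathcal K(f^*)$ that it misses. By the second property, there are then at most $32p\ell$ live paths through $f^*$. In all cases the first property gives $|\err(f)|\le48p\ell$, which is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $\Gamma$ be the inclusion tree of $\lam\cup\{V\}$. Give each edge the path between the smallest sets containing its two ends. The link from $S$ to its parent lies on the path of $e$ exactly when $e\in\delta(S)$, so all paths have length at most $\Delta$. Apply Lemma~\ref{lem:paths} with $p=1$, $v=c$ and $Q=0$.
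\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Let $k=2^{j-1}$ and $u=\lfloor kx\rfloor$. The point $kx-u\in\{0,\frac12\}^E$ lies in the matroid base polytope given by (F2). Apply Lemma~\ref{lem:paths} to this point with $v/k$ and $Q/k^2$, and put $x'=(u+B)/k\in P(M)$.

Let $O$ be the set of coordinates on which $kx-u$ equals $\frac12$. The vector $x'-x$ is $\pm2^{-j}$ on $O$ and zero elsewhere. Since $x_e\ge2^{-j}$ on $O$, we have $x'\le2x$. Part (i) follows by dividing by $k$. For (ii), the error term given by Lemma~\ref{lem:paths} is
\[
4\cdot4^{-j}\sum_{e\in O}Q_{ee}\le4\cdot2^{-j}\sum_eQ_{ee}x_e.\qedhere
\]
\end{proof}

\end{document}
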